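# Polynomial integrals of geodesic flows on conformally flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract**

All first integrals polynomial in the momenta are found for the geodesic flow of an arbitrary smooth conformally flat metric on a torus of dimension $n\ge3$. It is shown that they form a free commutative algebra, with generators of degree one and two that are read off from the Fourier spectrum of the conformal factor. In particular, there are no irreducible Killing tensors of rank greater than two, and a complete set of polynomial integrals exists only for Liouville metrics. As a consequence, the polynomial integrals of a particle in a smooth periodic potential are found on any single energy level above the maximum of the potential.

## I. INTRODUCTION

The hidden symmetries of a Riemannian metric are its Killing tensors, that is, the first integrals of the geodesic flow that are homogeneous polynomials in the momenta. Two questions can be asked about them. The first concerns their number: a flow with $n$ degrees of freedom is polynomially integrable if it has $n$ independent integrals of this kind in involution. The second concerns their degree: an integral is irreducible if it is not a polynomial in integrals of lower degree.

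We consider the Hamiltonian
$$
H=\frac{\xi^2}{U(x)},\qquad U(x)=\sum_{k\in\Lambda}u_k\,e^{ik\cdot x}>0, \tag{1}
$$
of the metric $U\,dx^2$ on a flat torus $T^n$ with dual lattice $\Lambda$. The function $U$ is only assumed to be $C^\infty$. The products $k\cdot\xi$ and $\xi^2=\xi\cdot\xi$ are extended bilinearly to complex vectors. By a theorem of Kuiper [1], every locally conformally flat metric on $T^n$, $n\ge3$, is of this form.

For $n=2$ every metric has the form (1), and those with linear or quadratic integrals are the Liouville metrics [2]. It was conjectured that an irreducible integral on a two-torus has degree at most two [3, 4] (see also [5]). Kozlov and Denisova proved this when $U$ is a trigonometric polynomial [3]. For $n\ge3$ the same question was answered by Heil, Moroianu and Semmelmann when $U$ depends on one coordinate [6].

More is known for a particle in a periodic potential, under the stronger assumption that the integrals exist at all energies. Complete integrability for trigonometric polynomial potentials was treated in [7, 8], and integrals of low degree on $T^2$ in [9, 10].

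Here we show that for $n\ge3$ the Hamiltonian (1) never has an irreducible integral of degree greater than two, and we list all its polynomial integrals. Nothing is assumed about the spectrum of $U$, the degree of the integrals, or their number.

## II. QUADRATIC INTEGRALS

Let $S=\{k\ne0:\ u_k\ne0\}$. Since $U$ is real, $u_{-k}=\bar u_k$. Join two vectors of $S$ if they are not orthogonal, and call the connected components $S_1,\dots,S_\nu$ of this graph *blocks*. Their spans $V_1,\dots,V_\nu$ are mutually orthogonal. Let $V_0$ be the orthogonal complement of their sum, and let $\xi_{(i)}$ be the component of $\xi$ in $V_i$. Then $U=u_0+U_1+\dots+U_\nu$, where $U_i$ has spectrum $S_i$. Put
$$
Q_i=\xi_{(i)}^2-U_iH,\qquad\text{so that}\qquad u_0H=\xi_{(0)}^2+Q_1+\dots+Q_\nu . \tag{2}
$$

For a constant $E$, the functions $K_i=\xi_{(i)}^2-EU_i$, the components of $\xi_{(0)}$, and $K=\xi^2-EU$ are in involution. On the level $H=E$ we have $dH=dK/U$ and $dQ_i=dK_i-U_i\,dK/U$. Hence the $Q_i$ and the components of $\xi_{(0)}$ are integrals of (1) in involution. They are functionally independent, because the matrix $\delta_{ij}-U_i/U$ has determinant $u_0/U\neq0$.

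On the same level the geodesic flow is a time change of the flow of $K$,
$$
\dot x=2\xi,\qquad \dot\xi=E\nabla U,\qquad K=0. \tag{3}
$$

## III. RESONANCES

Let $F$ be a real integral of (1) with smooth coefficients, homogeneous of degree $N$ in $\xi$. Below, $c$ and $C$ denote positive constants that may change from line to line.

We write $F=\sum_m H^mF_m$, where $F_m(x,\xi)$ is harmonic in $\xi$ of degree $N-2m$ and vanishes for $2m>N$. There are constants $\gamma_m$ such that
$$
2\xi\cdot\partial_xF_m=DF_m+\gamma_m\,\xi^2\,\partial_\xi\cdot\partial_xF_m
$$
with $DF_m$ harmonic. By uniqueness of the harmonic decomposition, conservation of $F$ is equivalent to the system (cf. [6])
$$
DF_0=0,\qquad DF_{m+1}=-\nabla U\cdot\partial_\xi F_m-\gamma_mU\,\partial_\xi\cdot\partial_xF_m . \tag{4}
$$
It follows from (4) that the derivative of $F_E=\sum_mE^mF_m$ along the flow of $K$ is divisible by $K$. Thus $F_E$ is conserved by (3), also for complex values of the variables, wherever it is defined.

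For $n\ge3$ the ring $\mathcal O=\mathbb C[\xi]/(\xi^2)$ of functions on the null cone has no zero divisors. Therefore $D$ is injective on each Fourier mode $k\ne0$. We conclude that $F_0=p(\xi)$ does not depend on $x$, and that
$$
|\hat F_{m+1}(k)|\le C\sum_l\big(|l|+|k-l|\big)\,|u_{k-l}|\,|\hat F_m(l)|,\qquad k\ne0. \tag{5}
$$

Let us call a vector $k$ *resonant* if
$$
k\cdot\partial p=(k\cdot\xi)\,\varphi_k\quad\text{in }\mathcal O \tag{6}
$$
for some $\varphi_k$ of degree $N-2$. Multiplication by $k\cdot\xi$ is injective for every complex $k\ne0$. So the complex resonant directions form a projective variety, on which $\varphi_k$ is a regular function with values in a finite-dimensional space. Such a function takes only finitely many values. For each fixed value, (6) is linear in $k$. Hence the set $Z$ of real resonant vectors is a finite union of linear subspaces $W$, one for each value, and any two of them meet only at $0$.

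If $k,k'\in W$, the harmonic polynomial $(k\cdot\xi)\,k'\cdot\partial p-(k'\cdot\xi)\,k\cdot\partial p$ is zero in $\mathcal O$, and so vanishes identically. Thus $p$ is invariant under $SO(W)$.

Suppose $\dim W\ge2$. Then $p$ is also invariant under $O(W)$. The connected group $SO(W)$ permutes the subspaces, so it preserves every other subspace $W'$. Its Lie algebra maps $W'$ into $W\cap W'=0$. Hence *a subspace $W$ of dimension at least two is orthogonal to all the others.*

The restriction of $\xi^2$ to $k^\perp$ has no repeated factor for real $k\ne0$. So $k\in Z$ if and only if $k\cdot\partial p$ vanishes on $\{\xi^2=k\cdot\xi=0\}$.

We now expand in $E$. Choose a unit vector $\alpha$ and split all vectors along $\alpha$ and $\alpha^\perp$:
$$
x=(z,y),\qquad \xi=(\zeta,\eta),\qquad k=(s,q).
$$
Near a null vector $(\sigma,\eta)$ with $\sigma=\sqrt{-\eta^2}\ne0$, substitute $\zeta=\sqrt{EU-\eta^2}$ into $F_E$. This gives
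$$
F_E=P(\eta)+Ef_1(x,\eta)+E^2f_2(x,\eta)+\dots,\qquad P(\eta)=p(\sigma,\eta).
$$
With $\xi=(\sigma,\eta)$, conservation of $F_E$ implies
$$
2\xi\cdot\partial_xf_1+\partial_yU\cdot\partial_\eta P=0,\qquad
2\xi\cdot\partial_xf_2+\frac U\sigma\,\partial_zf_1+\partial_yU\cdot\partial_\eta f_1=0. \tag{7}
$$
The first equation reads
$$
2(k\cdot\xi)\hat f_1(k)=-u_kP_q,\qquad
P_q:=q\cdot\partial_\eta P=k\cdot\partial p-\frac{k\cdot\xi}{\sigma}\,\partial_\zeta p. \tag{8}
$$
Setting $k\cdot\xi=0$ and recalling that $\alpha$ is arbitrary, we get $S\subset Z$.

Consequently, a block either lies in one subspace $W$ of dimension at least two, or lies on finitely many lines, each of which is one of the $W$. We claim that a block of the second kind lies on a single line.

*Suppose, on the contrary, that a block $S'$ of the second kind occupies at least two lines.* This assumption is in force until the end of Section IV and in both appendices. Let $V$ be the span of $S'$. Then $Z\cap V$ is a finite union of lines. If $\ell=\mathbb R\alpha$ is a line of $S'$ and $k=(s,q)\in S\setminus\ell$, then (6) and (8) give
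$$
P_q=(k\cdot\xi)(\varphi_k-\varphi_\alpha)\not\equiv0. \tag{9}
$$

Take $k\in V\setminus Z$, and let $\alpha$ be arbitrary again. If $k=k_1+k_2$ with $k_1,k_2\in S$, then $k_1$ and $k_2$ lie on different lines of $S'$. So the number of such pairs is bounded. We take the $k$-th Fourier coefficient of the second equation (7) at a point where $k\cdot\xi=0$ and all $k_1\cdot\xi\neq0$. Zero frequencies do not contribute, since $u_k=0$ and $\hat f_1(k)=0$. At such a point
$$
q_2\cdot\partial_\eta(k_1\cdot\xi)=k_1\cdot k_2+\frac{s_1}{\sigma}\,k_1\cdot\xi ,
$$
and we obtain
$$
\sum_{k_1+k_2=k}u_{k_1}u_{k_2}\left[\frac{q_2\cdot\partial_\eta P_{q_1}}{k_1\cdot\xi}-\frac{(k_1\cdot k_2)P_{q_1}}{(k_1\cdot\xi)^2}\right]=0 .
$$
The first term is odd under $k_1\leftrightarrow k_2$ and drops out. Symmetrizing the second produces the factor $P_{q_1}+P_{q_2}=k\cdot\partial p$.

This factor does not vanish identically on any component of $\{\xi^2=k\cdot\xi=0\}$. Indeed, for $n\ge4$ that set is irreducible. For $n=3$ it consists of two complex conjugate lines, and $p$ is real. Hence
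$$
\sum_{k_1+k_2=k}\frac{k_1\cdot k_2}{(k_1\cdot\xi)^2}\,u_{k_1}u_{k_2}=0\qquad(\xi^2=k\cdot\xi=0). \tag{10}
$$
This is the second secular term of Poincaré's perturbation theory, used for potentials in [7]. Here it is available only for null momenta.

Now let $\ell=\mathbb R\alpha$ be a line of $S'$. In (10) take $\xi=v+iv'$, with $v,v'$ orthonormal in $k^\perp$. Since the number of pairs is bounded, $v$ can be chosen so that
$$
|k_1\cdot\xi|\ge c\operatorname{dist}(k_1,\mathbb Rk)=c\,|k_1\wedge k_2|/|k|
$$
for all of them. Every coefficient in (10) is then at most $C|k|^2$ in modulus. The pairs with a member on $\ell$ have the common factor $(\alpha\cdot\xi)^{-2}$, and $|\alpha\cdot\xi|\le C|q|/|k|$. Separating these pairs, we find for every $(s,q)\in V\setminus Z$
$$
\left|\sum_{s':\,(s',q)\in S'}\frac{s'}{s-s'}\,u_{(s',q)}\,u_{(s-s',0)}\right|
\le C|q|^2\max_{\substack{k_1,k_2\in S'\setminus\ell\\ k_1+k_2=(s,q)}}|u_{k_1}u_{k_2}| . \tag{11}
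$$

## IV. ANALYTICITY

Relation (11) continues the part of $U$ belonging to $S'$ into the complex domain, much as functional equations do for Calogero–Moser potentials [11]. For a line $\ell$ of $S'$ put
$$
A(z)=\sum_{s\ne0}u_{(s,0)}e^{isz},\qquad \Phi(z)=\sum_{s\ne0}\frac{u_{(s,0)}}{is}e^{isz},\qquad B_q(z)=\sum_su_{(s,q)}e^{isz}.
$$
Since $S'$ is connected, it contains a vector $(s,q)$ with $s\ne0$ and $q\ne0$. Fix this $q$. Then $B_q$ is a nonconstant finite sum. The sum in (11) is the Fourier coefficient $\hat G(s)$ of
$$
G=\Phi\,B_q' .
$$
For large $|s|$ we have $(s,q)\notin Z$. Moreover, for each pair on the right of (11), the triangle with sides $k_1,k_2,(s,q)$ has all its angles bounded away from zero. Thus for large $|s|$
$$
|\hat G(s)|\le C\sup\big\{|u_{k_1}u_{k_2}|:\ k_i\in S',\ |k_i|\ge c|s|,\ |k_1|+|k_2|\ge(1+c)|s|\big\}. \tag{12}
$$

Let us first show that $u_k$ decays exponentially on $S'$. Choose $t_0>0$ so that $B_q'$ has no zeros for $-2t_0\le\operatorname{Im}z<0$. Let $\kappa(s)$ be the Fourier coefficients of $1/B_q'$ in this strip. They are $O(e^{-2t_0s})$ as $s\to+\infty$ and $O(|s|^J)$ as $s\to-\infty$, for some $J$. We take the same $t_0$ and $J$ for all lines of $S'$. Since $\hat\Phi$ decays rapidly, $\hat\Phi=\kappa*\hat G$.

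For $R>0$ and $0\le t\le t_0$ put
$$
X(t)=\sup_{k\in S'}|u_k|\,|k|^{J+3}e^{t\min(|k|,R)} .
$$
This is finite and continuous in $t$. By (12), $|\hat G(s)|\le CX(t)^2s^{-2J-6}e^{-t\min(s,R)}$ for large positive $s$. Convolving with $\kappa$, and using $|u_{-k}|=|u_k|$, we get
$$
|u_k|\,|k|^{J+3}e^{t\min(|k|,R)}\le C_1+C_1X(t)^2/|k|,\qquad k\in S',
$$
with $C_1$ independent of $t$ and $R$.

Put $X_*=\max(2X(0),C_1+1)$ and $R_*=4C_1X_*^2$, and let $t\le\min(t_0,R_*^{-1}\log2)$. Treating $|k|\le R_*$ and $|k|>R_*$ separately, we see that $X(t)\le2X_*$ implies $X(t)\le X_*$. By continuity $X(t)\le X_*$ on this whole interval. Letting $R\to\infty$ gives
$$
r:=\sup\{t:\ u_k=O(e^{-t|k|})\text{ on }S'\}>0 .
$$

Suppose $r<\infty$. By (12), $G$ is holomorphic for $|\operatorname{Im}z|<(1+c)r$. So for each line of $S'$ the function $A=(G/B_q')'$ is meromorphic in this strip. By the definition of $r$, at least one of these real periodic functions has a pole $z_0$ with $\operatorname{Im}z_0=r$. The pole has order at least two, since $A$ is a derivative. In Appendix A we show that this is impossible.

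Suppose $r=\infty$. The function
$$
\mu(t)=\log\max_{k\in S'}|u_k|e^{t|k|}
$$
is finite and convex, and $\mu(t)\ge ct$ for large $t$. By (12), $|\hat G(s)|\le Ce^{2\mu(t)-(1+c)t|s|}$ for large $|s|$. For large $t$, on the lines $|\operatorname{Im}z|=(1+c/2)t$ we therefore have $|G|\le e^{2\mu(t)+Ct}$, while $|B_q'|\ge e^{-Ct}$. Cauchy's estimate for $\Phi=G/B_q'$ yields $\mu((1+c/3)t)\le2\mu(t)+Ct$. By iteration,
$$
\mu(2t)\le C\mu(t),\qquad \mu(t)\le t^C \tag{13}
$$
for large $t$. In Appendix B we show that this case is impossible as well.

Hence a block of the second kind lies on a single line. In particular, *$p$ is invariant under $O(V_i)$ for every block with $\dim V_i\ge2$.*

## V. REDUCIBILITY

We show by induction on $N$ that $F$ is a polynomial in $\xi_{(0)},Q_1,\dots,Q_\nu$. The case $N=0$ is trivial.

Consider a block lying on a line $\mathbb R\alpha$, with the integral $Q=\zeta^2-A(z)H$. Since $F-p$ and $\partial_x(AH)$ are divisible by $H$, so is $\{Q,F\}$. The quotient is an integral of degree $N-1$. By the induction hypothesis it commutes with $Q$, so $\{Q,\{Q,F\}\}=0$. Thus $F$ is an affine function of time along the flow of $Q$. This flow preserves the compact levels of $H$, and hence $\{Q,F\}=0$.

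On $H=E$ the Hamiltonian field of $Q$ equals $2\zeta\partial_z+EA'\partial_\zeta$ plus a multiple of the field of $H$. Therefore $2\zeta\partial_z+EA'\partial_\zeta$ annihilates $F$ there. Near a point with $\zeta=0$, $\eta\ne0$ and $A'\ne0$, its orbits join $(z,\zeta)$ to $(z,-\zeta)$ with $y$ and $\eta$ fixed. So $F$ is even in $\zeta$ on an open set, and consequently $p$ is even in $\zeta$.

We now know that $p$ is invariant under $O(V_i)$ for all $i\ge1$. Hence $p=\mathcal P(\xi_{(0)},\xi_{(1)}^2,\dots,\xi_{(\nu)}^2)$ for some polynomial $\mathcal P$. The integral $F-\mathcal P(\xi_{(0)},Q_1,\dots,Q_\nu)$ is divisible by $H$, and the quotient is an integral of degree $N-2$. In view of (2) the induction is complete. The homogeneous parts of any polynomial integral are themselves integrals, so we have proved the following.

**Theorem.** *Let $U$ be a smooth positive function on a flat torus of dimension $n\ge3$. The algebra of all integrals of the Hamiltonian (1) that are polynomial in the momenta is freely generated by the components of $\xi_{(0)}$ and the quadratic integrals $Q_1,\dots,Q_\nu$. Any two such integrals are in involution. There are $n$ independent ones if and only if $U=A_1(x_1)+\dots+A_n(x_n)$ in suitable orthonormal linear coordinates on $\mathbb R^n$.*

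The last assertion holds because the number of generators, $\dim V_0+\nu$, equals $n$ exactly when every block lies on a line. For $\nu=1$ and $\dim V_1=1$ we recover the result of [6] in dimension $n\geq3$. If $S$ is connected and spans $\mathbb R^n$, every polynomial integral is a polynomial in $H$.

## VI. A FIXED ENERGY EXTENSION

Consider the natural Hamiltonian $\xi^2+\mathcal V(x)$ on a flat torus of dimension $n\ge3$, with $\mathcal V$ smooth and real. Fix one energy $h>\max\mathcal V$. Suppose that a polynomial in the momenta is conserved on this level, with nothing assumed on the other levels.

By reversibility its even and odd parts are conserved separately. Put $U=h-\mathcal V$, so that the level is $H=1$. Multiplying the terms of either part by suitable powers of $H$ turns it into a homogeneous integral of (1).

By the Theorem, the given polynomial coincides on the level with a polynomial in $\xi_{(0)}$ and the partial energies $\xi_{(i)}^2+\mathcal V_i$ of the blocks of $\mathcal V$. These are conserved at every energy. Thus *a polynomial integral on one level above the maximum of the potential is always the restriction of a polynomial integral on the whole phase space.*

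## VII. CONCLUSIONS

On a conformally flat torus of dimension at least three, every hidden symmetry comes from an orthogonal splitting of the conformal factor. The proof rests on the complex null cone, where the geodesic problem acquires the small parameter $E$.

For $n=2$ this cone is a pair of lines, and no nonzero real frequency is orthogonal to either of them. The resonance conditions then disappear, and our argument gives no information on the two-dimensional conjecture. The reality of $U$ is essential too. Complex potentials of Toda and Calogero–Moser type do have integrals of higher degree, and both appendices use $|u_{-k}|=|u_k|$.

It would be interesting to know whether the bound two also holds on conformally flat spheres of dimension at least three, where the leading term $F_0$ need not be constant. Indefinite conformally flat tori are another natural case.

## APPENDIX A: $r<\infty$ CASE

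We show that the pole acts as a mirror. A quantum analogue, for inverse-square singularities along hyperplanes, is due to Taniguchi [12].

Applying (5) with the weights $(1+|k|)^je^{t|k_V|}$, where $t<r$ and $k_V$ is the projection to $V$, we extend all $F_m$ to
$$
\Omega=\{x:\ \operatorname{Im}x\in V,\ |\operatorname{Im}x|<r\}.
$$
They are holomorphic along $V$ and smooth along $V^\perp$. Let
$$
A(z)=\lambda(z-z_0)^{-d}+\dots,\qquad \lambda\neq0,\quad d\ge2,\quad \operatorname{Im}z_0=r,
$$
and let $x_0=(z_0,y_0)$ with $y_0$ real. On $S'\setminus\ell$ we have $|s|\le(1-c)|k|$. So $U-A$ is regular near $x_0$, in the same sense. By (8) and (9), so is
$$
f_1=\hat f_1(0)-\frac12\sum_{k\in S\setminus\ell}u_k(\varphi_k-\varphi_\alpha)e^{ik\cdot x}. \tag{A1}
$$

Choose $\sigma$ with $|\sigma|=1$ and $\operatorname{Im}\sigma<0$ such that $\sigma^{d+2}/\lambda$ is real. Call $\eta_0$ *admissible* if $\eta_0^2=-\sigma^2$, its component along $V^\perp$ is real, and its component along $V\cap\alpha^\perp$ is nonzero. Admissible vectors are Zariski dense in the quadric $\eta^2=-\sigma^2$, which is irreducible since $n\ge3$. Put $\xi^\pm=(\pm\sigma,\eta_0)$, and denote the corresponding branches of $P$ and $f_1$ by $P^\pm$ and $f_1^\pm$.

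For small $\varepsilon>0$ take the real number $E=-\varepsilon^d\sigma^{d+2}/\lambda$. We solve (3) in real time with the initial data
$$
z=z_0+\varepsilon\sigma,\qquad y=y_0,\qquad\zeta=0,\qquad\eta=\eta_\varepsilon .
$$
At this point $EU\to-\sigma^2$. So we can satisfy $K=0$ with $\eta_\varepsilon\to\eta_0$ by changing only the component of $\eta_0$ along $V$. The motion along $V^\perp$ decouples and stays real.

Put $z=z_0+\varepsilon\sigma v(\tau)$ and $t=\varepsilon\tau$. On bounded intervals of $\tau$, the function $v$ converges in $C^1$ to the solution of
$$
v''=2d\,v^{-d-1},\qquad v(0)=1,\quad v'(0)=0 .
$$
This solution is real and even, $v\ge1$, and $v'=2\zeta/\sigma\to\pm2$ as $\tau\to\pm\infty$.

Now let $L\varepsilon\le\pm t\le t_1$, with $L$ large and $t_1$ small and fixed. As long as $\zeta$ stays close to $\pm\sigma$, we have $|z-z_0|\ge|t|$ and $|\dot\zeta|\le C\varepsilon^d|t|^{-d-1}$. So $\zeta$ changes by at most $CL^{-d}$, and it does stay close. Throughout the motion $\dot\eta=O(E)$. Since $L$ is arbitrary, as $\varepsilon\to0$ we get
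$$
x(t)\to x_0+2\xi^\pm t\quad\text{uniformly for }0\le\pm t\le t_1,\qquad \xi(\pm t_1)\to\xi^\pm .
$$
Moreover, $0<\operatorname{Im}z\le r-c(\varepsilon+|t|)$ and $|\operatorname{Im}y|\le C|t|$. For small $t_1$ the trajectory therefore lies in $\Omega$, and $F_E$ is constant along it.

We evaluate $F_E$ at the two endpoints, which stay in a compact subset of $\Omega$. We have $\eta(\pm t_1)=\eta_\varepsilon+E\int_0^{\pm t_1}\partial_yU\,dt$. By (7), along the limiting rays $\partial_yU\cdot\partial_\eta P^\pm=-df_1^\pm/dt$. Hence, for both signs,
$$
F_E=P^\pm(\eta_\varepsilon)+Ef_1^\pm(x_0,\eta_0)+o(E).
$$
The leading order gives $P^+(\eta_0)=P^-(\eta_0)$ for all admissible $\eta_0$. By density and homogeneity $P^+\equiv P^-$. The next order then gives $f_1^+(x_0,\eta_0)=f_1^-(x_0,\eta_0)$.

Let $q\neq0$ be the transverse component of a vector of $S'$. Extracting the coefficient of $e^{iq\cdot y_0}$ and using (9) and (A1), we find
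$$
P_q\sum_su_{(s,q)}e^{isz_0}\left[\frac1{q\cdot\eta+s\sigma}-\frac1{q\cdot\eta-s\sigma}\right]=0
$$
on the quadric $\eta^2=-\sigma^2$. The sum is finite, $P_q\not\equiv0$, and $q\cdot\eta$ is not constant on the quadric. Comparing residues in $q\cdot\eta$, we get
$$
u_{(s,q)}e^{isz_0}=u_{(-s,q)}e^{-isz_0}.
$$
Take absolute values in this relation and in the same relation for $(-s,-q)$. Since $|u_{-k}|=|u_k|$, this gives
$$
|u_{(s,q)}|=e^{2sr}|u_{(-s,q)}|=e^{-2sr}|u_{(-s,q)}| .
$$
Thus $u_{(s,q)}=0$ for $s\ne0$. All of $S'\setminus\ell$ is then orthogonal to $\ell$, contrary to the connectedness of $S'$.

## APPENDIX B: $r=\infty$ CASE

We isolate two Fourier modes at an acute angle and reduce to a potential with two exponentials. The obstruction for such potentials goes back to Kozlov and Treshchev [13].

Let $T\to\infty$ along a sequence for which the maximum defining $\mu=\mu(T)$ is attained on a fixed line $\ell=\mathbb R\alpha$. Consider the weights
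$$
w(k)=|u_k|e^{ts},\qquad k=(s,q),\qquad T\le t\le(1+\vartheta)T,
$$
where the small constant $\vartheta\le1/2$ will be fixed shortly.

By (13) there is $C_0$, independent of $\vartheta$, such that $w(k)\le e^{-T|k|/4}$ for $k\in S'$ with $|k|\ge C_0\mu/T$. In particular, vectors of $S'$ with $w(k)\ge1$ have $|k|\le C_0\mu/T\le T^C$. On the other blocks $s=0$. So for every $Y\subset\Lambda$ and every $j$,
$$
\sum_{k\in Y}(1+|k|)^jw(k)\le T^{C_j}\max\big(1,\sup_Yw\big). \tag{B1}
$$

Let $w_\ell$ and $\rho$ be the maxima of $w$ on $S'\cap\ell$ and on $S'\setminus\ell$. On the latter set $|s|\le(1-c)|k|$. Convexity of $\mu(\cdot)$ then gives
$$
w_\ell\ge e^{\mu},\qquad \rho\le e^{(1-c_0)\mu},
$$
with $c_0>0$ independent of $\vartheta$, provided $\vartheta$ is small. We fix $\vartheta$ so that also $C_0\vartheta\le c_0/2$.

*Choice of the two modes.* Let $b_*=(s_*,q)$ attain $\rho$ at $t=T$. The set $S'\setminus\ell$ is symmetric and is not orthogonal to $\ell$, so this weight is at least $e^{cT}$.

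The number of vectors of $S'$ on $b_*+\ell$ is bounded. For them $\log w$ is affine in $t$, with slopes differing by at least a fixed constant. So on an interval $I$ of length at least $cT$, one of these vectors, $b$, outweighs the others by a factor $e^{cT}$. On $I$ the weight of $b$ is at least the initial weight of $b_*$. Hence $b\cdot\alpha\ge c$ and $\rho\le e^{C_0\vartheta\mu}w(b)$. It follows that
$$
\rho^2\le e^{-c_0\mu/2}\,w_\ell\,w(b).
$$

Let $a\in S'\cap\ell$ with $a+b\notin Z$. Apply (11) at $(s,q)=a+b$ and multiply it by $e^{ts}$. If $w(a)\ge1$, the term $(s',q)=b$ has modulus at least $T^{-C}w(a)w(b)$. The other terms and the right-hand side are at most $T^Ce^{-cT}w_\ell\,w(b)$. Hence $w(a)\le e^{-cT}w_\ell$ on $I$. This bound is trivial if $w(a)<1$.

The vectors $a\in S'\cap\ell$ with $a+b\in Z$ are bounded in number. So we can fix $t\in I$ at which one of them outweighs the others by a factor $e^{cT}$. From now on $a$ denotes this vector, so that $w(a)=w_\ell$. With $\theta=e^{-cT}$ for a small $c$, we have $\theta w(a)\ge1$, $\theta w(b)\ge1$, and
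$$
\begin{aligned}
w(k)&\le\theta\,w(a)\quad(k\in\ell,\ k\ne a),\\
w(k)&\le\theta\,w(b)\quad(k\in b+\ell,\ k\ne b),\\
\rho^2&\le\theta\,w(a)\,w(b).
\end{aligned}\tag{B2}
$$
The last line also gives $\rho\le\theta w(a)$.

The vectors $a$, $b$ and $a+b$ lie on three different lines from a fixed finite family. So $b/|a|$ takes finitely many values. Passing to a subsequence, we may assume
$$
a/|a|=(1,0),\qquad b/|a|=(\beta,q_0),\qquad \beta>0,\quad q_0\ne0 .
$$

*Passage to the limit.* Let $\|\cdot\|$ stand for any of the norms $\sum_k(1+|k|)^je^{ts}|\hat f(k)|$, and let $\lesssim$ mean an inequality up to a power of $T$. Denote by $f^\perp$ and $f^b$ the parts of $f$ with frequencies off $\ell$ and on $b+\ell$, respectively. From (5), (B1) and (B2), by induction on $m$,
$$
\|F_m\|\lesssim w(a)^m,\qquad \|F_m^\perp\|\lesssim w(a)^{m-1}\rho,\qquad \|F_m^b\|\lesssim w(a)^{m-1}w(b). \tag{B3}
$$
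The zero modes, which (5) does not control, are independent of $T$. Put
$$
g_m=\frac{\hat F_m(ma)}{u_a^m},\qquad h_m=\frac{\hat F_m((m-1)a+b)}{u_a^{m-1}u_b},\qquad g_0=p,\quad h_0=0 .
$$

Consider the equation (4) for $F_{m+1}$ at the frequencies $(m+1)a$ and $ma+b$. Divide these two equations by $|a|u_a^{m+1}$ and $|a|u_a^mu_b$, respectively. In the first keep only the term containing $u_a$. In the second keep only the terms containing $u_a$ or $u_b$. By (B1)–(B3), the discarded terms are $O(T^C\theta)=o(1)$.

The remaining equations have coefficients independent of $T$, and $D$ is injective on nonzero modes. Hence, by induction, $g_m$ and $h_m$ converge. We keep the same letters for their limits and put $\chi=e^{i(\beta z+q_0\cdot y)}$. Then
$$
\tilde F_m=g_me^{imz}+\varepsilon\,h_me^{i(m-1)z}\chi
$$
solve (4) modulo $\varepsilon^2$ for $\tilde U=e^{iz}+\varepsilon\chi$, with the same leading term $p$.

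*The obstruction.* Take a real $\eta\ne0$ and $E=\eta^2$. For $\varepsilon=0$ the system (3) with $\tilde U$ has the solution
$$
e^{iz}=\cosh^{-2}(|\eta|\tau),\qquad \zeta=i|\eta|\tanh(|\eta|\tau),\qquad y=2\eta\tau,\qquad \tau\in\mathbb R .
$$
The function $\sum_m(Ee^{iz})^mg_m$ is constant on it. Letting $\tau\to+\infty$ shows that its value is $p(i|\eta|,\eta)=P(\eta)$. Since $Ee^{iz}=\xi^2$ on the solution, the polynomial $\sum_m(\xi^2)^mg_m(\xi)$ is independent of $\zeta$ and equals $P(\eta)$.

On the perturbed level $Ee^{iz}=\xi^2-\varepsilon E\chi$, the integral therefore has the form $P(\eta)+\varepsilon\chi\Psi+O(\varepsilon^2)$, where $\Psi$ is a polynomial in $\xi$, $E$ and $e^{iz}$. Its conservation to first order in $\varepsilon$ means that
$$
\frac{d}{d\tau}(\chi\Psi)=-iE\,P_{q_0}(\eta)\,\chi
$$
along the unperturbed solution. There $\Psi$ is bounded, and $\chi\to0$ at both ends because $\beta>0$. We arrive at the Melnikov condition
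$$
P_{q_0}(\eta)\int_{-\infty}^{\infty}\frac{\cos(2\tau\,q_0\cdot\eta)}{\cosh^{2\beta}(|\eta|\tau)}\,d\tau=0 .
$$
Since $n\ge3$, there is a real $\eta\ne0$ orthogonal to $q_0$, and near it the integral is positive. So $P_{q_0}$ vanishes on an open set of real $\eta$, and hence identically. This contradicts (9) for $k=b$.
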